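\documentclass[a4paper,fleqn]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,xspace,fullpage}

\renewcommand{\phi}{\varphi}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\F}{{\mathbf{F\,}}}
\newcommand{\G}{{\mathbf{G\,}}}
\newcommand{\U}{{\mathbf{\,U\,}}}
\newcommand{\X}{{\mathbf{X}}}
\newcommand{\fo}{\mathrm{fo}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\hyfg}{HyperLTL$^1(\mathbf{F},\mathbf{G})$\xspace}
\newcommand{\twoexp}{\textsc{2ExpTime}\xspace}

\title{HyperLTL Satisfiability at Temporal Depth One:\\ One Universal Quantifier or Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
HyperLTL specifies information flow policies by quantifying over the traces of a system. Its satisfiability problem is highly undecidable. For formulas without nested temporal operators, Mascle and Zimmermann proved undecidability for the prefix $\forall^2\exists^*$. For the prefix $\exists^*\forall\exists^*$ they gave an \textsc{N2ExpTime} algorithm, but had to exclude the until operator. We determine the decidability border for this fragment completely.

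First, we show that satisfiability for $\exists^*\forall\exists^*$ is decidable in the presence of untils, and that it is \twoexp-complete with or without them. Second, we show that it is $\Sigma_1^1$-complete already for $\forall^2\exists$. Without untils, both $\forall^2\exists$ and $\forall\exists\forall$ are undecidable, even over finite Kripke structures. Hence, a prefix is decidable at temporal depth one if and only if it is in $\exists^*\forall^*$ or in $\exists^*\forall\exists^*$.
\end{abstract}

\section{Introduction}

Whether a system leaks a secret cannot be decided by looking at its executions one at a time~\cite{CS10}. HyperLTL~\cite{CFKMRS14} addresses this by placing trace quantifiers in front of a formula of Linear Temporal Logic (LTL), and many security policies can be written in it without nesting temporal operators.

For example, take a system with a secret input~$h$, an output~$o$, and a signal~$d$ that declassifies the secret. A variant of noninference~\cite{McLean94} demands that the outputs produced before declassification could also have been produced without any secret input:
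\[
\forall \pi.\exists \pi'.\ (\G\neg h_{\pi'}) \wedge \big( ((o_\pi \Leftrightarrow o_{\pi'}) \U d_\pi) \vee \G(o_\pi \Leftrightarrow o_{\pi'})\big).
\]

Checking such specifications for consistency is a satisfiability problem, and the quantifier alternation makes it hard. Finkbeiner and Hahn showed that satisfiability is decidable for the prefix class $\exists^*\forall^*$ and undecidable as soon as an existential quantifier follows a universal one~\cite{FH16}. Fortin et al.\ later proved the general problem $\Sigma_1^1$-complete~\cite{FKTZ25}.

Mascle and Zimmermann~\cite{MZ20} therefore restricted the temporal depth, i.e., the nesting of temporal operators. Their main theorem states that depth one is undecidable for the prefix $\forall^2\exists^*$, using only $\F$ and $\G$. On the positive side, they placed $\exists^*\forall\exists^*$ formulas of depth one \emph{without untils} in \textsc{N2ExpTime}. They left three questions open: whether untils can be added, what the exact complexity is, and whether until-free formulas of depth one have a decidable satisfiability problem over finite Kripke structures.

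Subsequently, Beutner et al.~\cite{BCFHK22} classified safety and liveness fragments of $\forall^*\exists^*$. Their decidable cases include bodies given by a single invariant or by a conjunction of eventualities, and $\forall\exists^*$ formulas with a single eventuality combined with an LTL specification. Chalupa et al.~\cite{CHC25} studied quantifier patterns in a first-order logic of traces and time. Neither work covers untils that relate several traces in a decidable fragment with a $\forall\exists$ alternation, and to our knowledge the three questions have remained open.

We answer all three. Our main result is that satisfiability of $\exists^*\forall\exists^*$ formulas of temporal depth one is \twoexp-complete, untils included. We also strengthen the undecidability theorem of~\cite{MZ20}: a single existential quantifier suffices, and with untils the fragment $\forall^2\exists$ of depth one is as hard as all of HyperLTL. Table~\ref{tab} shows the resulting classification. The restriction on the depth cannot be relaxed, as $\forall\exists^*$ is undecidable at depth two~\cite{MZ20}.

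\begin{table}
\caption{Satisfiability at temporal depth one. Every prefix outside the first two rows contains $\forall^2\exists$ or $\forall\exists\forall$ as a subsequence.}
\label{tab}
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
 & only $\F$ and $\G$ & all operators\\
\toprule
$\exists^*\forall^*$ & \textsc{NExpTime}-complete \cite{MZ20} & \textsc{NExpTime}-complete \cite{MZ20}\\
$\exists^*\forall\exists^*$ & \twoexp-complete (Thm.~\ref{main}) & \twoexp-complete (Thm.~\ref{main})\\
$\forall^2\exists$ & $\Pi_1^0$-complete (Thm.~\ref{fg}) & $\Sigma_1^1$-complete (Thm.~\ref{sigma})\\
$\forall\exists\forall$ & $\Pi_1^0$-complete (Thm.~\ref{fg}) & undecidable (Thm.~\ref{fg})
\end{tabular}
\end{table}

Untils are difficult because they can count. The sentence
\begin{equation}\label{counter}
\forall\pi.\exists\pi'.\ (\F b_\pi)\wedge \G(b_\pi\Leftrightarrow b_{\pi'})\wedge\big((\neg b_\pi\wedge(a_\pi\Leftrightarrow a_{\pi'}))\U(\neg b_\pi\wedge a_\pi\wedge\neg a_{\pi'})\big)
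\end{equation}
says that the binary number written with $a$ before the first $b$ can always be decreased. It is unsatisfiable, although there are arbitrarily long finite chains of witnesses. We show that lexicographic descents of this kind are the only obstacle to turning locally consistent choices of witnesses into a model, and that a small automaton detects them.

Some of our tools have precedents. Mascle and Zimmermann abstract a tuple of traces by the set of valuations occurring in it, and we add the order of first occurrences. Descents follow the size-change principle~\cite{LJB01,BA10}. Replacing realizability by a regular condition that is exact on periodic sequences is familiar from constraint LTL~\cite{DD07}. Finally, Bertrand et al.~\cite{BDGGG19} solve games on arbitrarily many \emph{unordered} tokens using a regular winning condition, finite-memory strategies, and a short tracking list. We follow this outline. However, our tokens are the positions of a trace, and their order restricts how they may move. This requires a different winning condition and a different construction of strategies.

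\section{Definitions}

A \emph{trace} over a finite set $\ap$ of atomic propositions is a map $t\colon\nats\to 2^{\ap}$. A HyperLTL \emph{sentence} has the form $Q_1\pi_1\ldots Q_n\pi_n.\psi$ with $Q_i\in\set{\exists,\forall}$. Its \emph{body}~$\psi$ is built from atoms $a_{\pi_i}$ with $a\in\ap$ by Boolean connectives, next~$\X$, and until~$\U$. The operators $\F$ and $\G$ are derived as usual.

Over a set $T$ of traces, the quantifiers range over $T$. The body is evaluated as an LTL formula at position~$0$, where $a_\pi$ holds at position $j$ if $a\in t(j)$ for the trace $t$ assigned to $\pi$. A sentence is \emph{satisfiable} if it holds in some nonempty set of traces, called a \emph{model}. It is \emph{satisfiable by a Kripke structure} if the set of traces of some finite Kripke structure is a model. Quantifiers that are not in the scope of a temporal operator can always be moved to the front.

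The \emph{temporal depth} of a sentence is the maximal nesting of its temporal operators. As in~\cite{MZ20}, \hyfg consists of the sentences of depth at most one whose only temporal operators are $\F$ and $\G$. We call a sentence \emph{unnested} if both arguments of every until are propositional. This includes all sentences of depth one, and it allows arbitrarily many next operators outside of untils.

\section{Satisfiability with One Universal Quantifier}
\label{sec_one}

This section proves our main result, up to a combinatorial theorem whose proof occupies Section~\ref{sec_core}.

\begin{theorem}\label{main}
The following problem is \twoexp-complete: Given an unnested $\exists^*\forall\exists^*$ sentence $\phi$, is $\phi$ satisfiable? The lower bound holds for $\forall\exists^3$ \hyfg sentences.
\end{theorem}

An until with propositional arguments only depends on the order in which valuations first occur. So we begin by studying constraints on this order.

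Fix an alphabet $\Gamma$ with $s$ letters, and number the positions of words from~$1$. For a finite or infinite word $u$, let $\fo(u)$ be the word that keeps only the first occurrence of each letter, and let $p_u(a)$ be the position of the first $a$. For words of equal length, $u\otimes u'$ is the word of pairs. A \emph{type} is a nonempty word over $\Gamma$ without repetitions, and $\fo(u)$ is the type of $u$. A \emph{rule} is a nonempty word over $\Gamma\times\Gamma$ without repetitions. We treat types and rules as ordered sets. The \emph{source} and \emph{target} of a pair are its components, and those of a rule are the types of its two projections.

Let $\rho_0\rho_1\cdots$ be a finite or infinite sequence of rules. We always assume that the target of each rule is the source of the next one. A \emph{realization} is a sequence $u_0,u_1,\ldots$ of \emph{finite} words of one common length with $\fo(u_k\otimes u_{k+1})=\rho_k$ for all $k$. In a \emph{partial realization}, $\fo(u_k\otimes u_{k+1})$ only has to be a prefix of $\rho_k$. We view a position $j$ as a \emph{token}, which \emph{carries} $u_k(j)$ at time $k$ and \emph{uses} the pair $(u_k(j),u_{k+1}(j))$ in step $k$. Three facts about partial realizations are used throughout:
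\begin{itemize}
\item If a token uses a pair, then all earlier pairs of the rule are used by earlier tokens.
\item The first $n$ tokens form a partial realization.
\item The concatenation of two partial realizations is one, and in each step it uses the longer of the two prefixes.
\end{itemize}

A \emph{system} $H$ is a finite directed multigraph with a type $\sigma_q$ at each node $q$ and, on each arc from $q$ to $q'$, a rule with source $\sigma_q$ and target $\sigma_{q'}$. A nonempty closed path $x$, or \emph{cycle}, is \emph{realizable} if $x^\omega$ has a realization. A \emph{solution from $q$} assigns a word to each finite path from $q$, starting with a word of type $\sigma_q$, such that the words along every path form a realization. Thus, the tokens have to move without knowing how the path continues. The system is \emph{solvable} if it has a solution from every node. All words of a solution have the same length. Hence, we may assume that the next word depends only on the current word and arc, so that a finite automaton computes it.

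\begin{lemma}\label{scc}
A system is solvable if all its strongly connected components are. In particular, every finite sequence of rules has a realization.
\end{lemma}

\begin{proof}
Write $u\sqsubseteq v$ if $v$ is obtained from $u$ by inserting letters, each one after an occurrence of the same letter. If tokens can be moved as required from $u$, then also from $v$: an inserted token copies an earlier one forever.

For a word $u$ of length $n$ and $\ell\ge1$, let $\beta_\ell(u)=\prod_{j=1}^{n}(u(1)\cdots u(j))^\ell$. This map commutes with $\otimes$ and preserves $\fo$. Also, $v\sqsubseteq\beta_\ell(u)$ for every $v$ of the same type as $u$ with $|v|\le\ell$. Indeed, in $\beta_\ell(u)$ the first occurrence of a letter is followed by $\ell-1$ blocks containing all letters seen so far, before any new letter appears.

We proceed by induction over the components. Let $C$ be a component such that there are solutions from all nodes outside $C$ that are reachable from $C$. Consider an arc $\eta$ leaving $C$, with rule $\rho$. For large $\ell$, a solution from the end of $\eta$ starts with the second projection of $\beta_\ell(\rho)$. So the first projection $v_\eta$ is a word from which all paths starting with $\eta$ can be handled. Now apply $\beta_{\ell'}$ to all words of a solution of $C$, where $\ell'\ge|v_\eta|$ for all such $\eta$. Whenever a path leaves $C$ through $\eta$, the current word $v$ satisfies $v_\eta\sqsubseteq v$, and we can continue.
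\qed
\end{proof}

The key to Theorem~\ref{main} is that knowing the future does not help in a finite system.

\begin{theorem}\label{core}
A system is solvable if all its cycles are realizable.
\end{theorem}

Traces are infinite words, while realizations are finite. We bridge this gap by truncating rules. For a nonempty prefix $P$ of the source of $\rho$, let $\rho\dn P$ be the shortest and $\rho\up P$ the longest prefix of $\rho$ with source $P$. Both are monotone in $P$. The system $H^\dn$ has a node $(q,P)$ of type $P$ for each nonempty prefix $P$ of $\sigma_q$. An arc from $q$ to $q'$ with rule $\rho$ induces an arc from $(q,P)$ to $(q',P')$ with rule $\rho\dn P$, where $P'$ is the target of $\rho\dn P$. The system $H^\up$ is defined likewise from $\rho\up P$. A path of $H$ from $q$ has a unique \emph{lift} from $(q,P)$ in either system.

\begin{lemma}\label{mono}
Let $\fo(t\otimes t')=\rho$ for finite or infinite words $t,t'$.
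\begin{enumerate}
\item Let $d$ and $d'$ be the last letters of $P$ and of the target of $\rho\dn P$. The tokens up to $p_t(d)$ use exactly $\rho\dn P$, and $p_{t'}(d')\le p_t(d)$.
\item Let $d$ follow $P$ in $\fo(t)$, and let $d'$ follow the target of $\rho\up P$ in $\fo(t')$. The tokens before $p_t(d)$ use exactly $\rho\up P$, and $p_{t'}(d')\ge p_t(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Token $p_t(d)$ is the first to use the first pair with source $d$. This pair is the last one of $\rho\dn P$ in the first case, and the one following $\rho\up P$ in the second.
\qed
\end{proof}

Next, we formalize what goes wrong in Sentence~(\ref{counter}). A \emph{measure} for a type $\sigma$ is a triple $\mu=(b,c,r)$, where $b,c\in\sigma$, the letter $b$ does not come after $c$, and $r\colon\Gamma\to\set{1,\ldots,2s+1}$. There are at most $M=s^2(2s+1)^s$ measures for $\sigma$. The \emph{value} of $\mu$ on a word $t$ of type $\sigma$ is
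\[
\mu(t)=\big(p_t(c),\ r(t(1))\cdots r(t(p_t(b)))\big).
\]
We compare values by their first components and then lexicographically, a proper prefix being smaller. Each value has only finitely many smaller ones.

Let $\fo(t\otimes t')=\rho$, and let $\mu=(b,c,r)$ and $\mu'=(b',c',r')$ be measures for the source and target of $\rho$. The comparison of $\mu(t)$ and $\mu'(t')$ depends only on $\rho$. This is because $p_t(b)$, $p_t(c)$, $p_{t'}(b')$, $p_{t'}(c')$, and the least $j$ with $r(t(j))\neq r'(t'(j))$ are first occurrences of pairs that are determined by $\rho$. Hence, we simply write $\mu>\mu'$, or say that the values are equal. Similarly, two measures for the same type can be compared. A \emph{descent} in an infinite sequence $\rho_0\rho_1\cdots$ is a sequence $\mu_{k_0}\ge\mu_{k_0+1}\ge\cdots$ with infinitely many strict inequalities, where $\mu_k$ is a measure for the source of $\rho_k$.

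\begin{lemma}\label{cycle}
If no infinite path of $H$ has a descent, then all cycles of $H^\dn$ are realizable.
\end{lemma}

\begin{proof}
Consider a cycle of $H^\dn$ that is not realizable, with types $P_k$ and rules $\rho_k$ indexed modulo its length $l$. Choose possibly empty prefixes $\rho'_k$ of $\rho_k$, of maximal total length, such that $(\rho'_0\cdots\rho'_{l-1})^\omega$ has a realization. Here we allow zero tokens. Call the pairs and letters of the $\rho'_k$ \emph{covered}. If $\rho'_k\ne\rho_k$, let $f_k$ be the pair following $\rho'_k$, called a \emph{frontier pair}. There is at least one of them.

Let $D$ be the graph with vertices $(k,a)$ for $a\in P_k$, which has an edge from $(k,a)$ to $(k+1,a')$ if $(a,a')$ is in $\rho'_k$ or equals $f_k$. Every covered edge is used infinitely often by some token, so it lies on a cycle of covered edges. No frontier edge lies on a cycle of $D$. Otherwise, if this cycle has length $ml$, we append $m$ tokens that go around it, one starting at each of its vertices with $k=0$. This contradicts maximality.

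At most $s$ strongly connected components of $D$ contain covered vertices, as each of them has a vertex with $k=0$. Give them distinct numbers from $\set{2,4,\ldots,2s}$ that decrease along paths of $D$. For a covered vertex $(k,a)$, let $r_k(a)$ be the number of its component.

Let $c_k$ be the last letter of $P_k$. Let $b_k$ be the first uncovered letter of $P_k$, or $c_k$ if there is none. If $b_k$ is uncovered, follow frontier edges backwards from it. If this leads to a covered vertex, and the first such vertex has number $z$, put $r_k(b_k)=z-1$. Otherwise, put $r_k(b_k)=2s+1$. The remaining values of $r_k$ are arbitrary.

Each end of $f_k=(a,a')$ is either covered or the first uncovered letter. If both ends are uncovered, then $r_k(a)=r_{k+1}(a')$. In the other three cases $r_k(a)>r_{k+1}(a')$, since frontier edges lie on no cycle. One of these three cases occurs for some $k$. Indeed, if $f_k$ has an uncovered target then $f_{k+1}$ exists, so otherwise the frontier edges would form a cycle.

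We claim that the measures $\mu_k=(b_k,c_k,r_k)$ form a descent in the underlying path of $H$. Let $t,t'$ realize its $k$-th rule, and let $n=p_t(c_k)$. By Lemma~\ref{mono}, the first $n$ tokens use exactly $\rho_k$, and $p_{t'}(c_{k+1})\le n$. If this inequality is strict, then $\mu_k>\mu_{k+1}$. So assume equality. If $\rho'_k=\rho_k$, then $b_k=c_k$ and $b_{k+1}=c_{k+1}$, and the values are equal because covered pairs preserve numbers. Otherwise, let $j\le n$ be the first token using $f_k$. The words in the two values have length at least $j$ and agree before position $j$. If both ends of $f_k$ are uncovered, both words end at $j$ and are equal. In the other cases, position $j$ shows $\mu_k>\mu_{k+1}$.
\qed
\end{proof}

A nondeterministic automaton can guess a descent, but determinizing it would cost an additional exponential. We avoid this by showing that it suffices to follow $s^3$ measures at a time.

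\begin{lemma}\label{automaton}
In time $2^{\mathrm{poly}(s)}$ one can construct a deterministic Rabin automaton with $s^3$ pairs that accepts an infinite sequence of rules if and only if it has a descent.
\end{lemma}

\begin{proof}
Say that $(b,c,r)$ \emph{depends} on a set of measures if the set contains measures $(b,c,r_1),\ldots,(b,c,r_n)$, with $n\ge1$, such that $r(a)=g(r_1(a),\ldots,r_n(a))$ for some function $g$ and all $a\in\Gamma$. A list in which no measure depends on the preceding ones has length at most $K=s^3$. Indeed, for fixed $b,c$, every entry after the first strictly refines the partition of $\Gamma$ induced by the earlier entries.

Dependence is preserved across a rule in the following sense. Suppose each $(b,c,r_i)$ has the same value as some measure for the target. These measures have the form $(b',c',r'_i)$ with common $b',c'$. Then $(b',c',g(r'_1,\ldots,r'_n))$ depends on them and has the same value as $(b,c,r)$.

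The automaton has $K$ slots, each holding a measure for the current type or being empty. Initially, all are empty. On reading a rule, it updates the slots in increasing order. The \emph{candidates} for slot $i$ are the measures for the target that do not depend on the new contents of the earlier slots. If slot $i$ holds $\mu$ and there is a candidate $\mu'\le\mu$, it takes a greatest such candidate. This is a \emph{drop} if the value decreases. In all other cases the slot is \emph{reset}: it takes a greatest candidate, or becomes empty if there is none. Ties are broken in a fixed way. The automaton accepts if some slot has finitely many resets and infinitely many drops. Such a slot yields a descent.

Conversely, suppose that the automaton rejects although $(\mu_k)$ is a descent. Call a slot \emph{stable} if it has finitely many resets and finitely many drops. We first show that if slots $1,\ldots,i$ are stable, then $\mu_k$ depends on their contents only finitely often. After these slots have stabilized, a dependent $\mu_k$ starts an infinite sequence of measures of equal value, as shown above. If this happens infinitely often, pick $M+1$ such times that are separated by strict decreases of the descent. In a realization of a long enough finite prefix, we obtain $M+1$ different values of measures on one word, which is impossible.

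Now all slots are stable, by induction. If slots $1,\ldots,i$ are, then $\mu_k$ is eventually always a candidate for slot $i+1$. After a reset at such a time, the content of this slot is at least $\mu_k$. This remains true from then on, and it prevents further resets. As the automaton rejects, the slot has finitely many drops as well. But then, at a late time, the $K$ slots followed by $\mu_k$ form a list of $K+1$ measures none of which depends on the preceding ones, a contradiction.
\qed
\end{proof}

We now return to formulas. Let $\phi=\exists\tau_1\ldots\exists\tau_n.\forall\pi.\exists\pi_1\ldots\exists\pi_{n'}.\psi$ be unnested, and assume for the moment that $\psi$ has no next operators. Let $\Gamma$ be the set of maps from the variables of $\phi$ to $2^{\ap}$, so that a word $w\in\Gamma^\omega$ is a trace assignment. Whether $w$ satisfies $\psi$ depends only on $\fo(w)$, as $\alpha\U\beta$ holds if and only if the first letter satisfying $\neg\alpha\vee\beta$ exists and satisfies $\beta$. Call a type \emph{good} if its words satisfy $\psi$. For a variable $\kappa$, a \emph{$\kappa$-rule} is a rule with good source and target all of whose pairs $(\gamma,\gamma')$ satisfy $\gamma'(\pi)=\gamma(\kappa)$ and $\gamma'(\tau_i)=\gamma(\tau_i)$ for all $i$.

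In the \emph{satisfiability game}, Eve first picks a good type. Then, repeatedly, Adam picks a variable $\kappa$ of $\phi$, and Eve picks a $\kappa$-rule whose source is the current type. Its target becomes the current type. Eve wins if she can always move and the sequence of rules has no descent.

\begin{lemma}\label{game}
The sentence $\phi$ is satisfiable if and only if Eve wins the satisfiability game.
\end{lemma}

\begin{proof}
Let $T$ be a model, and fix suitable traces for the $\tau_i$. For each $t\in T$, extend this to an assignment $w_t$ over $T$ that maps $\pi$ to $t$ and satisfies $\psi$. Eve maintains some $w_t$ of the current type. If Adam picks $\kappa$ and $w_t$ maps $\kappa$ to $t'$, she plays $\fo(w_t\otimes w_{t'})$. A descent would give an infinite decreasing sequence of values, so she wins.

Conversely, suppose Eve wins. The winning condition is $\omega$-regular by Lemma~\ref{automaton}, so she has a finite-memory winning strategy~\cite{BL69}. This strategy is a system $H$ with an initial node $q_0$, in which every node has an outgoing arc with a $\kappa$-rule for each $\kappa$, and no path has a descent. By Lemma~\ref{cycle} and Theorem~\ref{core}, $H^\dn$ is solvable.

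For $i\ge1$, unfold $H$ from $q_0$ for $i$ steps and identify each leaf over a node $q$ with the node $(q,\sigma_q)$ of $H^\dn$. This system is solvable by Lemma~\ref{scc}. We obtain words $u^i_x$, for all finite paths $x$ of $H$ from $q_0$, that form partial realizations along all paths and use the entire rule in the first $i$ steps. Let $w_x=u^1_xu^2_x\cdots\in\Gamma^\omega$. Then $\fo(w_x\otimes w_{x\eta})$ is the rule of $\eta$ whenever the arc $\eta$ extends $x$.

Hence, every $w_x$ satisfies $\psi$, and all $w_x$ agree on the $\tau_i$. Also, every trace assigned by $w_x$ is assigned to $\pi$ by some $w_{x\eta}$. So the traces assigned to $\pi$ form a model.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{main}]
We first remove next operators. After pushing them inwards, the body is a Boolean combination of formulas $\X^ia_\kappa$ and $\X^i(\alpha\U\beta)$ with $i<d$, for some $d\le|\phi|$. Introduce propositions $a^i$ for $i<d$, and let $\alpha^i$ be $\alpha$ with each $a$ replaced by $a^i$. Replace $\X^ia_\kappa$ by $a^i_\kappa$. Replace $\X^i(\alpha\U\beta)$ by $\xi_i$, where $\xi_d=\alpha\U\beta$ and $\xi_i=\beta^i\vee(\alpha^i\wedge\xi_{i+1})$. A trace $t'$ over the new propositions encodes the trace $t$ with $t(i)=\set{a\mid a^i\in t'(0)}$ for $i<d$ and $t(d+j)=t'(j)\cap\ap$. Every trace is encoded, and the encoding preserves the truth of the body. So this polynomial transformation preserves satisfiability.

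The product of the satisfiability game with the automaton of Lemma~\ref{automaton} is a Rabin game with $V=2^{\mathrm{poly}(s)}$ vertices and $K=s^3$ pairs. Such games can be solved in time $(VK)^{O(K)}$~\cite{PP06}. As $s\le 2^{\mathrm{poly}(|\phi|)}$, Lemma~\ref{game} yields the upper bound.

For the lower bound, recall that \twoexp equals alternating exponential space~\cite{CKS81}. So consider an alternating Turing machine and a number $n$ in unary, such that all computations on the empty tape halt and stay within the cells $0,\ldots,2^n-1$. We may assume that there are two transitions $\delta_1(z,y)$ and $\delta_2(z,y)$ for each nonhalting state $z$ and symbol $y$.

A valuation encodes in binary a state $\mathit{st}$, a head position $\mathit{hd}$, an address $\mathit{ad}$, and a symbol $\mathit{sy}$. For a transition $\delta$ that enters $z'$, writes $y'$, and moves by $e\in\set{-1,1}$, let $\mathit{step}_\delta(\pi')$ be
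\begin{multline*}
\G\big(\mathit{st}_{\pi'}=z'\wedge \mathit{hd}_{\pi'}=\mathit{hd}_\pi+e\wedge \mathit{ad}_{\pi'}=\mathit{ad}_\pi\wedge{}\\
(\mathit{ad}_\pi=\mathit{hd}_\pi\Rightarrow \mathit{sy}_{\pi'}=y')\wedge(\mathit{ad}_\pi\ne \mathit{hd}_\pi\Rightarrow \mathit{sy}_{\pi'}=\mathit{sy}_\pi)\big).
\end{multline*}
Let $\psi_{z,y}$ be true if $z$ is accepting and false if $z$ is rejecting. Otherwise, let it be the conjunction (for universal $z$) or disjunction (for existential $z$) of $\mathit{step}_{\delta_1(z,y)}(\pi_1)$ and $\mathit{step}_{\delta_2(z,y)}(\pi_2)$. With initial state $z_0$, take the following sentence of polynomial size:
\begin{multline*}
\forall\pi.\exists\pi_0.\exists\pi_1.\exists\pi_2.\ \G(\mathit{st}_{\pi_0}=z_0\wedge \mathit{hd}_{\pi_0}=0\wedge \mathit{sy}_{\pi_0}=\mathrm{blank})\wedge{}\\
\bigvee\nolimits_{z,y}\big(\F(\mathit{st}_\pi=z\wedge \mathit{ad}_\pi=\mathit{hd}_\pi\wedge \mathit{sy}_\pi=y)\wedge\psi_{z,y}\big).
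\end{multline*}
If the machine accepts, we obtain a model by taking, for each reachable configuration from which it accepts, the trace that lists the cells cyclically.

Conversely, take any model. Say that a trace \emph{agrees} with a configuration if each of its valuations shows the state, the head position, and the symbol at address $\mathit{ad}$ of that configuration. If $\pi$ agrees with a configuration, the satisfied disjunct has the correct $z$ and $y$, and a trace satisfying a step formula agrees with the corresponding successor. By induction on the remaining running time, the machine accepts from every reachable configuration with which some trace of the model agrees. The trace $\pi_0$ agrees with the initial one.
\qed
\end{proof}

\section{Solvability of Systems with Realizable Cycles}
\label{sec_core}

We prove Theorem~\ref{core} by contradiction. The idea is to equip a minimal counterexample with a permanent stock of tokens, grouped into as few classes as possible. If no pair leads from one class to another, additional tokens can be reused forever, and we obtain a solution. Otherwise, we construct a token that travels between classes forever, which merges two of them.

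The \emph{width} of a system is the maximal length of its rules. Among the unsolvable systems with realizable cycles, consider those of least width. Call such a system a \emph{counterexample} if all its proper subsystems are solvable. If the theorem fails, a counterexample exists, and by Lemma~\ref{scc} every counterexample is strongly connected. An infinite path is \emph{fair} if it uses every arc infinitely often.

Let $H$ be a counterexample, and take a deterministic finite automaton that reads the paths from some node of $H$. The reachable part of their product is a system with realizable cycles. It is unsolvable, since a solution from its initial node would give solutions from all nodes of $H$. So it contains a counterexample $H'$. We call $H'$, and every system obtained by repeating this operation, a \emph{refinement} of $H$. Refining has two effects:
\begin{itemize}
\item The state of the automaton becomes a function of the node.
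\item Every arc of $H$ has a preimage in $H'$, as otherwise $H'$ would inherit solutions from a proper subsystem of $H$. Hence, fair paths project to fair paths.
\end{itemize}

Let $H^\up_<$ be the part of $H^\up$ on the nodes $(q,P)$ with $P\ne\sigma_q$. The remaining nodes form a copy of $H$ that no arc leaves. The system $H^\up_<$ is solvable. To see this, realize the projection of one of its cycles. The positions $p_t(d)$ in Lemma~\ref{mono}(2) never decrease, so they are eventually constant, and the tokens before this position realize the cycle. Thus, $H^\up_<$ has realizable cycles and smaller width than $H$.

A \emph{base} of $H$ is a family of nonempty finite words $w_q$ of one length such that $\fo(w_q\otimes w_{q'})$ is a prefix of the rule on every arc from $q$ to $q'$. We call $B_q=\fo(w_q)$ the \emph{base letters} at $q$.

A letter $a$ \emph{continues} to $a'$ along a rule if $(a,a')$ is both the first pair with source $a$ and the first pair with target $a'$. In a realization, this means that their first occurrences are at the same position. So continuation is injective and preserves the order of letters. A \emph{strand} along an infinite path is an infinite sequence of letters, each continuing to the next. A base is \emph{large} if every strand along a fair path eventually consists of base letters. A large base remains large when we refine or append tokens to it.

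\begin{lemma}\label{large}
Every counterexample has a refinement with a large base.
\end{lemma}

\begin{proof}
Refine by an automaton that lists the letters of the current type by age. It starts with the type itself. On each arc, it replaces the letters that continue by their continuations, deletes the others, and appends the new letters. In the refinement, let $h$ be maximal such that, on every arc, the first $h$ entries exist and continue. We have $h\ge1$, as the first letter of a type always continues.

The index of a strand in the list never increases. If it stabilizes at $i$ on a fair path, then the first $i$ entries continue on all arcs, so $i\le h$. Let $c_q$ be the last letter of $\sigma_q$ that is among the first $h$ entries. It suffices to find a base containing every $c_q$.

Note that $c_q$ continues to $c_{q'}$ on each arc from $q$ to $q'$. If $h=1$, take $w_q=c_q$. Otherwise, let $P_q$ be the prefix of $\sigma_q$ before $c_q$. The arc then leads from $(q,P_q)$ to $(q',P_{q'})$ in $H^\up_<$, and its truncated rule ends just before $(c_q,c_{q'})$. Refine by an automaton computing a solution of $H^\up_<$ from some $(q,P_q)$. This gives a base with types $P_q$, to which we append a token carrying $c_q$.
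\qed
\end{proof}

Two base tokens \emph{meet} if they carry the same letter at some node. The \emph{classes} of a base are the connected components of this relation. From now on, fix a counterexample with a large base that has \emph{as few classes as possible}.

We color the letters by classes. A base letter gets the class of the base tokens carrying it. Any other letter $a'$ gets the color of $a$, where $(a,a')$ is the first pair with target $a'$ in the rule just read. Starting from arbitrary colors for the non-base letters, a finite automaton can maintain this coloring. Refining by it yields a counterexample $H_0$ with the same classes, in which the colors depend only on the node. Call a pair on an arc \emph{neutral} if its two letters have the same color. Base tokens use only neutral pairs, and therefore:
\begin{equation}\label{neutral}
\text{In every rule, the first pair with a given target is neutral.}
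\end{equation}
An \emph{extension} is $H_0$ or a refinement of it, with the inherited colors, whose base arises from that of $H_0$ by appending tokens that use only neutral pairs and each meet an earlier token. Its classes still correspond bijectively to the colors.

Fix an extension $H$ and a node $q_0$. An additional token on a base letter can \emph{follow} a base token by copying it, and it can switch to another one at a node where the two meet. Hence, on a fair path, a finite automaton can \emph{route} it to any base token of the same color.

A \emph{pass} is a path that ends as soon as it has used every arc. For a parameter $m$, a \emph{round} starts in $q_0$, makes $m$ passes, and then continues until it is in $q_0$. A finite automaton splits every fair path from $q_0$ into infinitely many rounds.

\begin{lemma}\label{rounds}
For large enough $m$, the following hold.
\begin{enumerate}
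\item Routing can be completed within one round.
\item The lift of a round to $H^\up$ from $(q_0,B_{q_0})$ ends in $(q_0,\sigma_{q_0})$.
\item The lift of a round to $H^\dn$ from any $(q_0,P)$ ends in a prefix of $B_{q_0}$.
\item A finite automaton can compute, along any path of at most three rounds, a realization of its lift to $H^\up$ from $(q_0,B_{q_0})$, always starting with the same word.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ exceed the number of base tokens and the number of pairs $(q,P)$. Every pass allows the next switch, which proves Item~1.

By monotonicity, the lift in Item~2 always contains the base letters. If it does not end in the full type, it stays in $H^\up_<$. The lift in Item~3 stays within the base letters once it is within them. So, if it does not end there, the last letter of its type is never a base letter. In either case, if the claim fails, the lift is in the same node at the ends of two passes. This yields a cycle whose projection $x$ uses every arc of $H$. In a realization of $x^\omega$, the positions of the letters $d$ from Lemma~\ref{mono} are monotone, hence eventually constant. These letters then form a strand of non-base letters along a fair path, although the base is large.

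For Item~4, take the product of $H^\up$ with the automaton counting passes and rounds, cut off after three rounds. Each strongly connected component lies over $H^\up_<$ or over the copy of $H$. In the second case it misses an arc of $H$, since otherwise some fair path would never complete three rounds. So all components are solvable, and Lemma~\ref{scc} applies.
\qed
\end{proof}

An \emph{expedition} consists of four rounds. During the first three, let $u_0,u_1,\ldots$ be the words from Item~4, and let $N$ be their length. By Item~2, they use the entire rules in the second and third round. We want to withdraw these tokens gradually, so that they end on base letters. To this end, we define numbers $N=n_0\ge n_1\ge\cdots$ and call the tokens $j\le n_k$ \emph{active} at time $k$.

Step $k$ is a \emph{hit of level $j$} if $j$ is the least active token using a non-neutral pair. By~(\ref{neutral}), the letter $u_{k+1}(j)$ is then also carried by an earlier token, so $j\ge2$. With $\lambda(v)=\max_a p_v(a)$, the position of the last new letter of $v$, put
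\[
n_{k+1}=\begin{cases}
\lambda(u_{k+1}[1..j-1]) & \text{if step $k$ is a hit of level $j$,}\\
N & \text{if steps $0,\ldots,k$ contain no hit and do not complete round two,}\\
\lambda(u_{k+1}[1..n_k]) & \text{otherwise.}
\end{cases}
\]
Let $Q_k=\fo(u_k[1..n_k])$. Lemma~\ref{mono}(1) gives the following for every step $k$ after the first hit or in the third round, where $\rho$ is the rule of that step:
\begin{equation}\label{shrink}
\text{The active tokens use exactly $\rho\dn Q_k$, and $Q_{k+1}$ is a prefix of its target.}
\end{equation}
By Lemma~\ref{rounds}(3) and monotonicity, all active tokens carry base letters at the end of the third round.

\begin{lemma}\label{team}
Let $\theta\le N$. Along expeditions without hits of level less than $\theta$, a finite automaton can move a \emph{team} of $\theta$ tokens, starting on $u_0[1..\theta]$, as follows.
\begin{enumerate}
\item In the first three rounds they form a partial realization, in which the active tokens move as in $u_0,u_1,\ldots$
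\item They use only neutral pairs, except for token $\theta$ at a hit of level $\theta$.
\item In the fourth round they follow base tokens, and each token that has used only neutral pairs ends on its initial letter.
\end{enumerate}
The moves of the first $\theta-1$ tokens do not depend on token $\theta$.
\end{lemma}

\begin{proof}
In each step of the first three rounds, an inactive token copies the first active token that carries the same letter. This is possible because all letters of the team at time $k$ are in $Q_k$. Indeed, after step $k$ its letters occur in $u_{k+1}[1..\min(n_k,\theta)]$. If step $k$ is not a hit, they are in $Q_{k+1}$ by definition. If it is a hit of level $j\ge\theta$, then $Q_{k+1}$ contains all letters of $u_{k+1}[1..j]$ by~(\ref{neutral}).

Active tokens precede inactive ones, so copying preserves partial realizations. This proves Item~1, and Item~2 follows from the definition of hits. After the third round the team is on base letters, and in the fourth we route each token $j$ that has kept its color to a base token carrying $u_0(j)$ at $q_0$.
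\qed
\end{proof}

Teams that never change color can take turns.

\begin{lemma}\label{nonneutral}
Some arc of $H_0$ has a non-neutral pair.
\end{lemma}

\begin{proof}
Otherwise there are no hits, and a team of size $N$ can repeat expeditions forever. In each second round it uses the entire rules. Append four such teams to the base and start them one round apart. Until it starts, a team follows base tokens. We obtain partial realizations along all paths from $q_0$, which use the entire rules from the second round on. Restricted to the paths that extend one fixed round, they form a solution from $q_0$. As $H_0$ is strongly connected, it is solvable, a contradiction.
\qed
\end{proof}

So every extension has a non-neutral pair, and every expedition has a hit within its first two rounds. We use hits to move a token from one class to another. The difficulty is that we do not control the class in which it lands.

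A move of a token placed after the base is \emph{admissible} if it uses a pair used by the base or the first pair not used by the base. An \emph{escape} from a color $A$ into a set $Z$ of colors is a finite automaton with the following behavior. Started at any node, with a token on any base letter of color $A$, it moves the token admissibly. It stops on every fair path, and whenever it stops, the token is on a base letter with color in $Z$. An escape persists in all further extensions: admissible moves remain admissible, and the token can first be routed to the old base.

\begin{lemma}\label{escape}
For every linear order on the colors, every extension has a further extension with an escape from some color $A$ into the set of colors greater than $A$.
\end{lemma}

\begin{proof}
Call a non-neutral pair \emph{upward} or \emph{downward} according to the given order. Call a partial realization \emph{clean} if all its tokens except possibly the last use only neutral pairs. For nodes $q,q'$ of $H_0$ and prefixes $P,P'$ of their types, write $(q,P)\rhd(q',P')$ if $H_0$ has a path from $q$ to $q'$ that contains a non-neutral pair and on which every clean partial realization satisfies the following:
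\begin{enumerate}
\item[(i)] Its final letters are in $P'$.
\item[(ii)] If its initial letters are in $P$, then it uses no upward pair.
\end{enumerate}

The relation $\rhd$ is acyclic. Otherwise, concatenate the paths along a cycle of $\rhd$ to a cycle $x$ of $H_0$, and take a realization of $x^\omega$. Let $j$ be the least token that uses non-neutral pairs infinitely often. From some point on, the first $j$ tokens are clean. By (i) and (ii), token $j$ eventually uses no upward pair. So its color decreases infinitely often and eventually never increases, which is impossible.

Now let $H$ be an extension and $q_0$ one of its nodes. We construct a further extension $H_2$, with base letters $B'_q$, that has either the desired escape or a node $q_1$ with $(\bar q_0,B_{q_0})\rhd(\bar q_1,B'_{q_1})$. Here, the bar denotes the projection to $H_0$. In the second case we repeat the construction with $H_2$ and $q_1$. As $\rhd$ is an acyclic relation on a finite set, this proves the lemma.

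Refine $H$ to $H_1$ by the automaton that performs one expedition after another from $q_0$, keeping track of $u_k$ and $n_k$. Each arc of $H_1$ determines whether it is a hit, and of which level and pair. A fair path of $H_1$ contains complete expeditions, so some arc is a hit. Let $\theta$ be the least level of a hit in $H_1$. Lemma~\ref{team} applies to all expeditions in $H_1$. Refine $H_1$ by the automaton that moves the first $\theta-1$ tokens of the team forever, and append them to the base. They use only neutral pairs and meet old base tokens whenever an expedition starts. So the result is an extension $H_2$.

Suppose first that all hits of level $\theta$ are upward, and let $A$ be the color of $u_0(\theta)$. Given a token on a base letter of color $A$, route it to an old base token that carries $u_0(\theta)$ at $q_0$, and wait for the next expedition. From then on, let it act as token $\theta$ of the team, until a hit of level $\theta$ occurs. These moves are admissible, and on a fair path such a hit does occur. By~(\ref{neutral}), the token then shares its letter with an earlier team token, which belongs to the base. Its color is now greater than $A$, so this is an escape.

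Otherwise, $H_2$ has an arc that is a hit of level $\theta$ with a downward pair $e$. As $H_2$ is strongly connected, there is an initial part of an expedition that ends with this arc, in a node $q_1$. We verify (i) and (ii) for its projection to $H_0$, with $P=B_{q_0}$ and $P'=B'_{q_1}$. Let $v$ be a clean partial realization of it.

In the last rule, the pairs before $e$ are used by the first $\theta-1$ team tokens. So they are neutral and used by the new base. Since $v$ is clean, it uses no pair after $e$. By~(\ref{neutral}), the target of $e$ is also the target of an earlier pair. This proves (i).

For (ii), let $v$ start within $B_{q_0}$, and suppose its last token uses a non-neutral pair in step $k$. By monotonicity, $v$ only uses pairs of the lift to $H^\up$. Before the first hit, all of these are used by active tokens and are neutral. So step $k$ is not before the first hit. If it is the last step, the pair is $e$, which is downward.

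It remains to exclude that $k$ is an earlier step. Consider the active tokens in step $k$ or, if this step is a hit, those before its level. They use a prefix of the rule that consists of neutral pairs and has target $Q_{k+1}$. The non-neutral pair comes after this prefix. So the tokens of $v$ other than the last use the whole prefix, and they carry all letters of $Q_{k+1}$ at time $k+1$. By~(\ref{shrink}) and induction, in every later step they use all pairs used by active tokens. In particular, they use $e$ in the last step, which contradicts that $v$ is clean.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{core}]
Apply Lemma~\ref{escape} once for each linear order on the colors, and let $H$ be the resulting extension. We claim that there is a nonempty set $Z$ of colors such that every $A\in Z$ has an escape into $Z\setminus\set{A}$. Otherwise, starting from the set of all colors, we can repeatedly remove a color that has no escape into the remaining ones. The order of removal is then a linear order in which no color has an escape into the greater colors, contrary to the choice of $H$.

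Place a token on a base letter with color in $Z$, and let it run these escapes one after another, forever. This is done by a finite automaton, and all moves are admissible. Refine $H$ by this automaton and append the token to the base. On a fair path of the refinement, every escape stops. So the new token meets base tokens of two different classes. We have found a counterexample with a large base that has fewer classes than that of $H_0$, a contradiction.
\qed
\end{proof}

\section{Satisfiability with Two Universal Quantifiers}

We now show that Theorem~\ref{main} cannot be extended to any further prefix with an alternation from universal to existential. Mascle and Zimmermann reduce all of HyperLTL to $\forall^2\exists^*$ sentences of depth two. Our first result lowers the depth to one and the number of existential quantifiers to one. It represents positions by marked traces, as in~\cite{FZ17,FKTZ25}, and tuples of traces by single traces, as in~\cite{MZ20}.

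\begin{theorem}\label{sigma}
For every HyperLTL sentence one can compute an equisatisfiable $\forall^2\exists$ sentence of temporal depth one. Hence, satisfiability of such sentences is $\Sigma_1^1$-complete.
\end{theorem}

\begin{proof}
We first reduce the depth of the given sentence $\phi$. Let $m$ be a fresh proposition, and call the first position at which it holds the \emph{mark} of a trace. The formula $\kappa\prec\kappa'$, defined as $\neg m_{\kappa'}\U(m_\kappa\wedge\neg m_{\kappa'})$, compares marks. The formula $\neg m_\kappa\U(m_\kappa\wedge a_\pi)$ says that $a_\pi$ holds at the mark of $\kappa$.

Write the body of $\phi$ as a first-order sentence over $(\nats,<)$ with unary predicates $a_\pi$, expressing equality by $<$. Replace its position variables by trace variables and its atoms by the two formulas above. Finally, add the conjunct $\forall\kappa.\exists\kappa'.(\F m_\kappa)\wedge\kappa\prec\kappa'$. The result $\phi'$ has depth one. From a model of $\phi$ we obtain one of $\phi'$ by marking each trace at each position, in separate copies. Conversely, in a model of $\phi'$ every trace has a mark, and the marks form an infinite subset of $\nats$. Restricting all traces to these positions and to $\ap$ gives a model of $\phi$.

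For every sentence of depth one, one can compute an equisatisfiable $\forall^2\exists^*$ sentence of depth one~\cite[Lemmas 2 and 3]{MZ20}. So consider such a sentence $\forall\pi.\forall\pi'.\exists\tau_1\ldots\exists\tau_n.\psi$ with $n\ge1$. A trace over $(\ap\times\set{1,\ldots,n})\cup\set{g}$ encodes a tuple $(i,t_1,\ldots,t_n)$, where the bit $i$ is the initial truth value of $g$. Let $\mathit{next}(\pi,\tau)$ say that $\tau$ encodes the image of $\pi$ under the map
\[
(0,t_1,\ldots,t_n)\mapsto(1,t_1,\ldots,t_n),\qquad (1,t_1,\ldots,t_n)\mapsto(0,t_2,\ldots,t_n,t_1).
\]
This is expressible at depth one with $\G$. Let $\psi'$ be $\psi$, evaluated on the first trace components of $\pi$ and $\pi'$ and on the $n$ trace components of $\tau$. Take
\[
\forall\pi.\forall\pi'.\exists\tau.\ \big((g_\pi\Leftrightarrow g_{\pi'})\Rightarrow \mathit{next}(\pi,\tau)\big)\wedge\big(\neg(g_\pi\Leftrightarrow g_{\pi'})\Rightarrow\psi'\big).
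\]
If $T$ is a model of the given sentence, then the encodings of $\set{0,1}\times T^n$ form a model of the new one. Conversely, the tuples encoded in a model of the new sentence are closed under the map, as the case $\pi=\pi'$ shows. So every trace component occurs as a first component with either bit. By the second conjunct, the set of all trace components is a model of the given sentence.

The last claim follows since HyperLTL satisfiability is $\Sigma_1^1$-complete~\cite{FKTZ25}.
\qed
\end{proof}

Without untils, the order of the positions plays no role, and the classical decision problem applies. We use that the relational first-order sentences with prefix $\forall\exists\forall$, and those with equality and prefix $\forall^2\exists$, are conservative reduction classes~\cite{KMW62,Goldfarb84}; see~\cite[Chapters 3 and 4]{BGG97}. That is, every first-order sentence can be effectively translated into either class, preserving both satisfiability and finite satisfiability. The encoding of relations below is taken from~\cite{MZ20}, and the upper bound uses a first-order translation in the style of~\cite{BCFHK22}.

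\begin{theorem}\label{fg}
For \hyfg sentences with prefix $\forall^2\exists$, and for those with prefix $\forall\exists\forall$, satisfiability is $\Pi_1^0$-complete and satisfiability by a Kripke structure is undecidable.
\end{theorem}

\begin{proof}
Let $\chi$ be a relational first-order sentence in prenex form. We use a proposition $\mathit{id}$, and propositions $R^1,\ldots,R^k$ for each relation symbol $R$ of arity $k$. Obtain $\phi$ from $\chi$ by replacing $R(x_1,\ldots,x_k)$ with $\F\bigwedge_iR^i_{x_i}$ and $x=y$ with $\G\bigwedge_{a\in\ap}(a_x\Leftrightarrow a_y)$. This preserves the prefix. These formulas turn every model of $\phi$ into a model of $\chi$.

Conversely, take a countable model of $\chi$. Assign distinct positive positions to its elements and to its true atoms $R(e_1,\ldots,e_k)$. The trace of an element $e$ has $\mathit{id}$ at the position of $e$, has $R^i$ at the positions of the true atoms of $R$ whose $i$-th argument is $e$, and has nothing else. The structure defined on these traces is isomorphic to the given one, so they form a model of $\phi$. If the given model is finite, we obtain finitely many traces that start with $\emptyset$ and end with $\emptyset^\omega$. They are the traces of a finite Kripke structure.

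This proves $\Pi_1^0$-hardness. Moreover, $\phi$ is satisfiable by a Kripke structure if $\chi$ is finitely satisfiable, and it is not if $\chi$ is unsatisfiable. By Trakhtenbrot's theorem, no decidable set separates these two cases (see~\cite{BGG97}).

For the upper bound, read a \hyfg sentence as a first-order sentence with one sort for traces, one sort for positions, a constant for the initial position, and a binary relation for each proposition. Then $\F$ and $\G$ are quantifiers over positions. Every model of the original sentence is a model of the translation. Conversely, if the translation is satisfiable, it has a countable model. Enumerating its positions, beginning with the initial one and possibly with repetitions, turns it into a model of the original sentence. First-order satisfiability is in $\Pi_1^0$.
\qed
\end{proof}

A prefix that is in neither $\exists^*\forall^*$ nor $\exists^*\forall\exists^*$ has at least two universal quantifiers, and an existential one after the first of them. So it contains $\forall^2\exists$ or $\forall\exists\forall$ as a subsequence. As $\exists^*\forall^*$ is decidable~\cite{FH16}, Theorems~\ref{main} and~\ref{fg} give the classification.

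\begin{corollary}
Satisfiability of HyperLTL sentences of temporal depth one with a given quantifier prefix is decidable if and only if the prefix is in $\exists^*\forall^*$ or in $\exists^*\forall\exists^*$.
\end{corollary}

\section{Conclusion}

We have classified the quantifier prefixes with decidable satisfiability at temporal depth one and answered the three questions on this fragment posed in~\cite{MZ20}. With one universal quantifier, untils do not increase the complexity, which is \twoexp-complete. With the prefix $\forall^2\exists$, they raise it from $\Pi_1^0$ to $\Sigma_1^1$.

Some problems remain. We have not determined the degree of undecidability of $\forall\exists\forall$ with untils, nor whether satisfiability by a Kripke structure is decidable for $\exists^*\forall\exists^*$ at depth one. Also, our proof of Theorem~\ref{core} gives no explicit bound on the number of tokens. The algorithm does not need one, but such a bound would show how far into the traces one has to look for the witnesses of untils.

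\end{document}
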